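\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}

\begin{document}

\title{Algebraic connectivity and average degree in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\alpha(n,m)$ for the largest algebraic connectivity of a graph with $n$
vertices and $m$ edges. For every fixed real $d\geq2$ we prove that
\[
\alpha\left(n,\lfloor dn/2\rfloor\right)\leq
\max\left\{\lfloor d/2\rfloor,\ d-2\sqrt{d-1}+o(1)\right\}.
\]
This bound is asymptotically tight for every integer $d$. It is exact for all
large $n$ whenever $d<7+2\sqrt5$.

We also show that, for fixed $b$ and large $n$, the graph $K_{b,n-b}$ has the
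largest algebraic connectivity for its order and size if and only if $b\leq7$.

Lastly, if $d=13$ or $d\geq15$ is an integer, then every extremal graph of
average degree $d$ becomes regular after changing $o(n)$ edges.
\end{abstract}

\section{Introduction}

All graphs are simple, and $G(n,m)$ denotes a graph of order $n$ and size $m$.
The neighborhood and the degree of a vertex $u$ are $\Gamma(u)$ and $d_G(u)$.
We write $A(G)$ for the adjacency matrix and $L(G)$ for the Laplacian. The
second smallest eigenvalue $\alpha(G)$ of $L(G)$ is the \emph{algebraic
connectivity} of $G$; it does not decrease when edges are added. Set
\[
\alpha(n,m)=\max\{\alpha(G):G=G(n,m)\},\qquad r(d)=d-2\sqrt{d-1}.
\]
In asymptotic statements $d$ is fixed and $n\rightarrow\infty$.

How large is $\alpha(n,m)$? This problem arises in network design
\cite{Kol15,OFT17}, and in statistics it is the problem of E-optimal designs
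with blocks of size two \cite{BaCa11}. We study it for graphs of constant
average degree $d$.

Fiedler \cite{Fie73} proved that $\alpha(G)\leq\delta(G)$ unless $G$ is
complete. For $d$-regular graphs much more is known. The Alon--Boppana theorem
\cite{Nil91} gives $\alpha(G)\leq r(d)+o(1)$, and Friedman \cite{Fri08} showed
that random regular graphs attain this bound. Hoory \cite{Hoo05} and Jiang
\cite{Jia19} found versions of the Alon--Boppana theorem for the adjacency
matrix of irregular graphs. For the Laplacian, however, the direct extension is
false. Indeed, $K_{b,n-b}$ has average degree below $2b$ and algebraic
connectivity $b$, and $b>r(2b)$ for $b\leq7$. Kolokolnikov \cite{Kol24} found
that, for small $d$, random semiregular bipartite graphs can beat regular
graphs too.

We show that asymptotically no graph beats both $r(d)$ and the complete
bipartite graphs. For every real $d\geq2$, every $G=G(n,m)$ with $n$ large and
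$m\leq dn/2$ satisfies
\begin{equation}
\alpha(G)\leq\max\left\{\lfloor d/2\rfloor,\ r(d)+o(1)\right\}.\label{main1}
\end{equation}
This settles the problem asymptotically for every integer $d\geq2$. Namely, for
large $n$,
\begin{equation}
\alpha\left(n,\lfloor dn/2\rfloor\right)=
\begin{cases}
\lfloor d/2\rfloor & \text{if }d\leq12\text{ or }d=14,\\
d-2\sqrt{d-1}+o(1) & \text{if }d=13\text{ or }d\geq15.
\end{cases}\label{main2}
\end{equation}
The first line holds also for all real $d$ with $2\leq d<7+2\sqrt5=11.47\ldots$

Kolokolnikov \cite{Kol15} conjectured that $K_{2,n-2}$ is extremal for its order
and size. We understand that proofs of this conjecture were announced in 2026,
and we claim no novelty for it. We decide the same question for every fixed $b$
and large $n$: the graph $K_{b,n-b}$ is the unique extremal graph if $b\leq7$,
and is not extremal if $b\geq8$.

Our last result involves the degree deviation
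\[
s(G)=\sum_{u\in V(G)}\left|d_G(u)-2m/n\right|.
\]
Nikiforov \cite{Nik06} showed that $s(G)$ controls how far several eigenvalue
identities for regular graphs can fail. We prove that for $d=13$ and for every
integer $d\geq15$ there is $c_d>0$ such that all graphs $G=G(n,dn/2)$ satisfy
\begin{equation}
\alpha(G)\leq d-2\sqrt{d-1}-c_d\frac{s(G)}{n}+o(1).\label{main3}
\end{equation}
It follows that the extremal graphs are $o(n)$ edge changes away from being
regular. John and Mitchell \cite{JoMi77} conjectured that optimal designs can
be found among the regular graph designs whenever these exist. Thus, for
E-optimal graphs, an asymptotic form of their conjecture holds exactly for the
degrees in the second line of (\ref{main2}).

The plan of the proof resembles that of \cite{Nik06}. There, the degrees are first
brought into a narrow range by changes whose cost and spectral effect are under
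control. The graph is then replaced by a large replica of itself, a blow-up, in
order to obtain an exact relation. Both steps are different here, since
moving a single edge may change $\alpha(G)$ by a constant. We regularize by
removing vertices, and our replica is the universal covering tree.

Section \ref{reg} carries out the regularization and Section \ref{cov} treats
covering trees. Section \ref{upp} contains the proofs of (\ref{main1}) and
(\ref{main2}). Complete bipartite graphs are the subject of Section \ref{bip},
and (\ref{main3}) is proved in Section \ref{dev}.

\section{\label{reg}Regularization at small cost}

When a vertex is removed, we often wish to keep its edges. Call $(H,w)$ a
\emph{grounded graph} if $H$ is a finite graph and $w$ assigns to each vertex an
integer \emph{weight} $w(u)\geq d_H(u)$. We think of $u$ as carrying
$w(u)-d_H(u)$ \emph{stubs}, that is, edges with only one end. The total number
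of edges and stubs is
\[
e(H,w)=\sum_{u\in V(H)}w(u)-e(H).
\]
For $f:V(H)\rightarrow\mathbb{R}$ put
\[
q(f)=\sum_{u\in V(H)}w(u)f(u)^2-2\sum_{uv\in E(H)}f(u)f(v).
\]
We say that $(H,w)$ is \emph{$(a,N)$-positive} if $q(f)\geq a\|f\|^2$ for every
$f$ with at most $N$ nonzero values. Since $q(|f|)\leq q(f)$, it is enough to
check this for $f\geq0$.

Passing to an induced subgraph with the same weights preserves positivity and
does not increase $e(H,w)$. For the grounded graph $(G,d_G)$ we have
$e(G,d_G)=e(G)$, and $q$ is the quadratic form of $L(G)$.

\subsection{Removing large degrees}

\begin{lemma}
\label{large}Let $K,N$ be positive integers. Every graph $G=G(n,m)$ has an
induced subgraph $H$ with
\[
v(H)\geq n-2m/K-N(K+1)
\]
such that $(H,d_G)$ is $(\alpha(G),N)$-positive and has all weights at most $K$.
\end{lemma}

\begin{proof}
Remove the vertices of degree greater than $K$; there are at most $2m/K$ of
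them. If the remaining grounded graph is $(\alpha(G),N)$-positive, we are done.

Otherwise it supports a vector $f$ with at most $N$ nonzero values and
$q(f)<\alpha(G)\|f\|^2$. Remove also the support of $f$ and its neighbors,
which are at most $N(K+1)$ vertices. Suppose that a vector $g$ supported on the
rest satisfies $q(g)<\alpha(G)\|g\|^2$. The supports of $f$ and $g$ are disjoint
and no edge joins them. Hence the Rayleigh quotient of $L(G)$ is less than
$\alpha(G)$ on the whole plane spanned by $f$ and $g$, contrary to the
Courant--Fischer theorem.
\end{proof}

\subsection{Removing small degrees}

Vectors with one nonzero value show that all weights of an $(a,N)$-positive
grounded graph are at least $\lceil a\rceil$. The next lemma raises this bound
by one.

\begin{lemma}
\label{small}Let $a>0$ and $k=\lceil a\rceil$, and let $K,R\geq1$ and $N\geq2$
be integers. Suppose that $(H,w)$ is $(a,N(K+1)^R)$-positive and has all weights
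at most $K$. Then there are an integer $p\geq0$ and an $(a,N)$-positive grounded
graph $(H',w')$ such that $V(H')\subset V(H)$, $k+1\leq w'\leq w$, and
\[
v(H')+p\geq(1-1/R)\,v(H),\qquad e(H',w')+kp\leq e(H,w).
\]
If no vertex of $H$ has weight $k$, then $p=0$.
\end{lemma}

\begin{proof}
We shall repeat the following operation.

\medskip\noindent\textbf{Step.} \emph{Let $I$ be the set of vertices of weight
$k$. Remove $I$, and lower the weight of each remaining vertex $u$ by
$|\Gamma(u)\cap I|$.}\medskip

Suppose that the Step is applied to an $(a,M(K+1))$-positive grounded graph,
where $M\geq1$. The set $I$ is independent, for the indicator vector of an edge
inside $I$ would have $q=2k-2<2a$. Therefore the number of edges and stubs
decreases by exactly $k|I|$.

We claim that the resulting grounded graph is $(a,M)$-positive. Write $q_1$ for
its quadratic form, and let $f\geq0$ have at most $M$ nonzero values. Extend $f$
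to a vector $F$ by setting $F(v)=\sum_{u\in\Gamma(v)}f(u)$ for $v\in I$. Then
$F$ has at most $M(K+1)$ nonzero values, and so
\[
0\leq q(F)-a\|F\|^2=q_1(f)-a\|f\|^2+
\sum_{v\in I}\Big(\sum_{u\in\Gamma(v)}f(u)^2+(k-a-2)F(v)^2\Big).
\]
No term of the last sum is positive, since $k-a<1$ and
$\sum_{u\in\Gamma(v)}f(u)^2\leq F(v)^2$. This proves the claim.

Starting with $(H_0,w_0)=(H,w)$, perform the Step $R$ times, and let $I_j$ be
the set removed from $(H_j,w_j)$. These sets are disjoint, so
$|I_j|\leq v(H)/R$ for some $j<R$. Take $H'=H_j-I_j$, let $w'$ be the
restriction of $w_j$, and put $p=\sum_{i<j}|I_i|$.
\end{proof}

\section{\label{cov}The spectra of covering trees}

Given a grounded graph $(H,w)$ and a real $\lambda$, consider the following
equations in unknowns $x_u$, indexed by the vertices, and $z_{uv}=z_{vu}$,
indexed by the edges:
\begin{align}
x_ux_v&=z_{uv}(z_{uv}+1) &&\text{for }uv\in E(H),\label{A1}\\
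w(u)x_u-\sum_{v\in\Gamma(u)}z_{uv}&=1+\lambda x_u &&\text{for }u\in V(H).\label{A2}
\end{align}
These are Aomoto's equations \cite{Aom91} for the Green function of a tree.
Garza-Vargas and Kulkarni \cite{GVKu23} related them to the spectral radius of a
universal cover. We derive them in the form that we need.

\begin{lemma}
\label{green}Let $K,R$ be positive integers, and let $(H,w)$ be
$(a,(K+1)^R)$-positive with all weights at most $K$. If $\lambda<a-K/R$, then
(\ref{A1}) and (\ref{A2}) have a solution in positive numbers.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. Let $T$ be its universal covering tree,
with covering map $\pi$. Let $M=W-A(T)$ act on $\ell^2(V(T))$, where $W$ is
multiplication by $w\circ\pi$.

Suppose that $f$ is supported on at most $(K+1)^R$ vertices of $T$. For
$u\in V(H)$ let $F(u)$ be the norm of the restriction of $f$ to $\pi^{-1}(u)$.
The edges above $uv$ form a perfect matching between $\pi^{-1}(u)$ and
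$\pi^{-1}(v)$, so the Cauchy--Schwarz inequality gives
\begin{equation}
\langle Mf,f\rangle\geq q(F)\geq a\|F\|^2=a\|f\|^2.\label{loc}
\end{equation}

Choose a root of $T$. For $0\leq j<R$, let $E_j$ consist of the edges between
levels $i$ and $i+1$, for all $i\equiv j\pmod R$, and let $A_j$ be the adjacency
operator of $E_j$. Each component of $T-E_j$ has at most $(K+1)^R$ vertices, and
$M+A_j$ is the direct sum of the corresponding principal submatrices of $M$.
Thus (\ref{loc}) implies $M+A_j\geq a$. Averaging over $j$ and using
$\|A(T)\|\leq K$, we get
\[
M\geq a-K/R>\lambda.
\]
As $M\leq2K$, we have the convergent expansion
\[
Z=(M-\lambda)^{-1}=\sum_{i\geq0}\frac{(2K-M)^i}{(2K-\lambda)^{i+1}},
\]
which shows that all entries of $Z$ are positive.

The deck transformations commute with $Z$ and act transitively on each fiber.
Hence we may define $x_u=Z_{\xi\xi}$ and $z_{uv}=Z_{\xi\xi'}$, where $\xi$ is
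any vertex above $u$ and $\xi\xi'$ is any edge above $uv$. The diagonal entries
of the identity $(M-\lambda)Z=1$ give (\ref{A2}).

No component of $T-\{\xi,\xi'\}$ has neighbors of both $\xi$ and $\xi'$.
Therefore the Schur complement of $M-\lambda$ on $\{\xi,\xi'\}$ has off-diagonal
entry $-1$. This Schur complement is the inverse of the corresponding
$2\times2$ block of $Z$, so the same entry equals
$-z_{uv}/(x_ux_v-z_{uv}^2)$. This gives (\ref{A1}).
\end{proof}

The three lemmas combine as follows. Note that $n_0$ does not depend on $a$.

\begin{corollary}
\label{core}For all $C>0$ and $0<\varepsilon<1$ there is $n_0$ with the
following property. Let $G=G(n,m)$, where $n\geq n_0$ and $m\leq Cn$. Let
$1\leq a\leq\alpha(G)$, $k=\lceil a\rceil$ and $\lambda=a-\varepsilon$. Then
there are an integer $p\geq0$ and a grounded graph $(H,w)$ such that:

\emph{(i)} $V(H)\subset V(G)$ and $k+1\leq w\leq d_G$;

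\emph{(ii)} $v(H)+p\geq(1-\varepsilon)n$ and $e(H,w)+kp\leq m$;

\emph{(iii)} equations (\ref{A1}) and (\ref{A2}) have a positive solution;

\emph{(iv)} $p=0$ if $\delta(G)>k$.
\end{corollary}

\begin{proof}
Set $K=\lceil6C/\varepsilon\rceil$, $R=\lceil3K/\varepsilon\rceil$,
$N=(K+1)^R$ and $n_0=3N^2(K+1)/\varepsilon$. Apply Lemma \ref{large} with $N^2$
in place of $N$, losing at most $2\varepsilon n/3$ vertices. Then apply Lemma
\ref{small}, noting that $1/R\leq\varepsilon/3$. Since $K/R<\varepsilon$, Lemma
\ref{green} applies to the resulting grounded graph.
\end{proof}

\section{\label{upp}An upper bound on $\alpha(G)$}

Our aim here is inequality (\ref{main1}). For $\lambda\geq0$ set
\[
\varphi(\lambda)=1+\sqrt\lambda+\lambda/2.
\]
This function is increasing, and $\varphi(r(d))=d/2$ for $d\geq2$, because
$\sqrt{r(d)}=\sqrt{d-1}-1$. We first draw three consequences from (\ref{A1}).

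\begin{lemma}
\label{edge}Let $\lambda\geq0$, and let $x,y,z>0$ satisfy $xy=z(z+1)$.

\emph{(i)} If $x,y\leq1$, then
\[
\Phi:=\frac{x-z}{1+\lambda x}+\frac{y-z}{1+\lambda y}\leq
\max\left\{\frac1{\varphi(\lambda)},\frac1{1+\lambda}\right\}.
\]
When $\varphi(\lambda)<1+\lambda$, equality is possible only if $x=y$.

\emph{(ii)} If $y\geq1$, then $1-z/x\leq z/(2y-1)$.

\emph{(iii)} If $x,y\geq1$, then $z/(2x-1)+z/(2y-1)\geq1$.
\end{lemma}

\begin{proof}
Put $g=\sqrt{xy}=\sqrt{z(z+1)}$ and $\sigma=x+y$.

(i) We have $z<1$, $2g\leq\sigma\leq1+g^2$, and
\[
\Phi=\frac{(1-\lambda z)\sigma+2\lambda g^2-2z}{\lambda\sigma+1+\lambda^2g^2}.
\]
For fixed $z$, this function of $\sigma$ is constant or strictly monotone. Both
assertions will follow from its values at the two ends of the interval.

If $\sigma=2g$, then $x=y=g$ and $\Phi=2(g-z)/(1+\lambda g)$. This is at most
$1/\varphi(\lambda)$, since
\[
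1+\lambda g-2\varphi(\lambda)(g-z)=
\left(\sqrt{1+z}-(1+\sqrt\lambda)\sqrt z\right)^2.
\]
If $\sigma=1+g^2$, then $\{x,y\}=\{z+z^2,1\}$ and
\[
\Phi=\frac{z^2}{1+\lambda z+\lambda z^2}+\frac{1-z}{1+\lambda}\leq
\frac{z^2}{z+\lambda z}+\frac{1-z}{1+\lambda}=\frac1{1+\lambda}.
\]

(ii) Write $y=1+t$ with $t\geq0$. Then $1-z/x=(z-t)/(1+z)$, and
\[
(z-t)(1+2t)\leq z+2t(z-t)\leq z+z^2/2\leq z(1+z).
\]

(iii) We have $(2x-1)(2y-1)\leq(2g-1)^2\leq4z^2$, since $1\leq g\leq z+1/2$.
Now apply the AM-GM inequality.
\end{proof}

Next we turn a positive solution of (\ref{A1}) and (\ref{A2}) into a count of
edges. Let $\lambda\geq0$, and fix $c$ with
\begin{equation}
0<c\leq\min\{\varphi(\lambda),1+\lambda\}.\label{c}
\end{equation}
Define
\[
h(x,z)=
\begin{cases}
c\,(x-z)/(1+\lambda x) & \text{if }x<1,\\
1-z/(2x-1) & \text{if }x\geq1.
\end{cases}
\]
Let every edge $uv$ pay $h(x_u,z_{uv})$ to $u$ and $h(x_v,z_{uv})$ to $v$. Let
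every stub at $u$ pay $h(x_u,0)$ to $u$. Payments may be negative.

\begin{proposition}
\label{pay}Every edge and every stub pays at most $1$ in total. A vertex $u$
receives exactly $c$ if $x_u<1$, and at least
$\min\{1+\lambda,(w(u)+\lambda)/2\}$ if $x_u\geq1$.
\end{proposition}

\begin{proof}
For $x<1$ we have
\begin{equation}
h(x,z)\leq\frac{c}{1+\lambda}\max\left\{0,1-\frac zx\right\}.\label{hx}
\end{equation}
Hence a stub pays at most $1$. Consider an edge $uv$. If $x_u,x_v<1$, use
(\ref{c}) and Lemma \ref{edge}(i). If $x_u<1\leq x_v$, use (\ref{hx}) and Lemma
\ref{edge}(ii). If $x_u,x_v\geq1$, use Lemma \ref{edge}(iii).

If $x_u<1$, then $u$ receives $c$ by (\ref{A2}). If $x_u\geq1$, then, again by
(\ref{A2}), it receives
\[
w(u)-\frac{(w(u)-\lambda)x_u-1}{2x_u-1}=
\frac{(1+\lambda)+(x_u-1)(w(u)+\lambda)}{1+2(x_u-1)}.
\]
This is a weighted mean of $1+\lambda$ and $(w(u)+\lambda)/2$.
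\end{proof}

\begin{theorem}
\label{th1}For all real $d\geq2$ and $\eta>0$ there is $n_0$ such that every
$G=G(n,m)$ with $n\geq n_0$ and $m\leq dn/2$ satisfies
\[
\alpha(G)\leq\max\left\{\lfloor d/2\rfloor,\ r(d)+\eta\right\}.
\]
\end{theorem}

\begin{proof}
Put $b=\lfloor d/2\rfloor$. Both $b+1$ and $\varphi(r(d)+\eta)$ exceed $d/2$, so
we can choose $0<\varepsilon<\min\{1,\eta\}$ such that
\[
c=\min\{b+1-\varepsilon,\ \varphi(r(d)+\eta-\varepsilon)\}
\]
satisfies $(1-\varepsilon)c>d/2$.

Assume that $n$ is large and that $G$ violates the assertion. Apply Corollary
\ref{core} with $C=d/2$ and $a=\alpha(G)$. Then $k\geq b+1$,
$\lambda>b-\varepsilon$ and $\lambda>r(d)+\eta-\varepsilon$, so (\ref{c}) holds.
All weights are at least $b+2$. Thus, by Proposition \ref{pay}, every vertex of
$H$ receives at least $c$, and $e(H,w)\geq c\,v(H)$. Since $k\geq c$, we obtain
\[
m\geq e(H,w)+kp\geq c\,(v(H)+p)\geq(1-\varepsilon)cn>dn/2,
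\]
a contradiction.
\end{proof}

\subsection{Tightness of inequality (\ref{main1})}

We use Friedman's theorem \cite{Fri08} (see also \cite{Bor20}). It states that,
for fixed $d\geq3$ and $\varepsilon>0$, all adjacency eigenvalues of a uniformly
random $d$-regular graph of even order $n$, except the largest, have absolute
value at most $2\sqrt{d-1}+\varepsilon$ with probability tending to $1$. Recall
also that the expected number of cycles of any fixed length in this graph is
bounded.

We need graphs of every large order and with slightly fewer than $dn/2$ edges.

\begin{proposition}
\label{low}Let $d\geq3$ and $t\geq1$ be integers, and let $0<\lambda<r(d)$. For
all large $n$ there is a graph $G$ of order $n$ with $e(G)\leq dn/2-t$ and
$\alpha(G)\geq\lambda$.
\end{proposition}

\begin{proof}
Fix $\lambda'$ with $\lambda<\lambda'<r(d)$, and put $J=[\lambda',2d]$. The
Laplacian $L_T$ of the infinite $d$-regular tree has spectrum
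$[r(d),d+2\sqrt{d-1}]\subset J$ by \cite{Kes59}. Let $x$ be a diagonal entry of
$(L_T-\lambda)^{-1}$ and $z$ its entry on an edge. As in Lemma \ref{green}, we
have $z>0$ and $x^2=z(z+1)$. Hence $\theta=2(x-z)<1$. Choose $\gamma>0$ with
$\theta+4t\gamma<1$, and a polynomial $P$ with
$|P(\xi)-1/(\xi-\lambda)|\leq\gamma$ for all $\xi\in J$.

Let $n$ be even and large. By the facts recalled above, there is a $d$-regular
graph $G_0$ of order $n$ with $\alpha(G_0)\geq\lambda'$ and with $t$ edges
$u_iv_i$ whose neighborhoods of radius $\deg P+1$ are disjoint and induce trees.
Let $L$ be the restriction of $L(G_0)$ to the vectors with zero sum; its
spectrum lies in $J$. Let $B$ be the $n\times t$ matrix with columns
$\mathbf{e}_{u_i}-\mathbf{e}_{v_i}$.

The matrix $B^{T}P(L)B$ is diagonal. Its diagonal entries may be computed in the
tree, so they are within $2\gamma$ of $\theta$. Hence every entry of
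$B^{T}(L-\lambda)^{-1}B-\theta I$ has absolute value at most $4\gamma$, and so
$B^{T}(L-\lambda)^{-1}B\leq I$. Equivalently, $BB^{T}\leq L-\lambda$ on the
vectors with zero sum. Deleting the $t$ edges subtracts $BB^{T}$ from the
Laplacian, and therefore leaves a graph with algebraic connectivity at least
$\lambda$.

Now let $n$ be odd. Put $\varepsilon=\lambda'-\lambda$ and
$j=\lceil\lambda(1+\varepsilon)/\varepsilon\rceil$. By the even case there is a
graph $G_1$ of order $n-1$ with $e(G_1)\leq d(n-1)/2-t-j$ and
$\alpha(G_1)\geq\lambda'$. Form $G$ by joining a new vertex $v$ to $j$ vertices
of $G_1$. If $f$ has zero sum on $V(G_1)$, then
\[
\langle L(G)f,f\rangle-\lambda\|f\|^2\geq
\sum_{u\in\Gamma(v)}\left(\varepsilon f(u)^2+(f(u)-f(v))^2\right)-\lambda f(v)^2.
\]
Each term of the sum is at least $\varepsilon f(v)^2/(1+\varepsilon)$, so the
right side is nonnegative. These vectors $f$ form a hyperplane, and hence
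$\alpha(G)\geq\lambda$.
\end{proof}

\begin{corollary}
\label{value}Let $d\geq2$ be real.

\emph{(i)} If $d\in[2,7+2\sqrt5)\cup[12,8+2\sqrt6)\cup[14,9+2\sqrt7)$, then
$\alpha(n,\lfloor dn/2\rfloor)=\lfloor d/2\rfloor$ for all large $n$.

\emph{(ii)} If $d=13$ or $d\geq15$ is an integer, then
$\alpha(n,\lfloor dn/2\rfloor)=r(d)+o(1)$.
\end{corollary}

\begin{proof}
Put $b=\lfloor d/2\rfloor$. The inequality $r(d)<b$ is equivalent to
$d<2\varphi(b)=b+2+2\sqrt b$, and this holds exactly for the values listed in
(i). For these values Theorem \ref{th1} gives the upper bound $b$. It is
attained by adding edges to $K_{b,n-b}$.

In case (ii) we have $r(d)>b$, and the assertion follows from Theorem \ref{th1}
and Proposition \ref{low}.
\end{proof}

This proves (\ref{main2}). For the remaining nonintegral $d$, our results place
$\alpha(n,\lfloor dn/2\rfloor)$ between
$\max\{\lfloor d/2\rfloor,r(\lfloor d\rfloor)\}-o(1)$ and $r(d)+o(1)$. These
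bounds differ by less than $1$, and we leave the precise asymptotics open.

\section{\label{bip}Extremal complete bipartite graphs}

\begin{theorem}
\label{th2}Let $b\geq1$ be a fixed integer and let $n$ be sufficiently large.

\emph{(i)} If $b\leq7$, then $K_{b,n-b}$ is the only graph $G$ of order $n$ with
$e(G)\leq b(n-b)$ and $\alpha(G)\geq b$.

\emph{(ii)} If $b\geq8$, then $\alpha(n,b(n-b))=r(2b)+o(1)>b$.
\end{theorem}

\begin{proof}
For $b\geq8$ we have $r(2b)>b$. Thus (ii) follows from Theorem \ref{th1} and
Proposition \ref{low} with $d=2b$ and $t=b^2$.

Let $b\leq7$, so that $\varphi(b)>b$, and let $G$ be as in (i). Choose
$\varepsilon>0$ so small that
\[
c=\min\{b+1/2-\varepsilon,\ \varphi(b-\varepsilon)\}
\]
satisfies $(1-\varepsilon)c>b$. Assume that $\delta(G)>b$, and apply Corollary
\ref{core} with $C=a=b$. Then $p=0$, condition (\ref{c}) holds, and all weights
are at least $b+1$. By Proposition \ref{pay}, every vertex of $H$ receives at
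least $c$. Hence $e(G)\geq(1-\varepsilon)cn>bn$, a contradiction.

So some vertex $v$ has degree $\delta\leq b$. We finish with the equality case
of Fiedler's bound. Let $Y$ be the set of vertices other than $v$ and its
neighbors. Define $f$ to be $|Y|$ at $v$, $-1$ on $Y$, and $0$ on $\Gamma(v)$.
Then $f$ is nonzero and has zero sum, so
\[
b\|f\|^2\leq\langle L(G)f,f\rangle=\delta|Y|^2+e(Y,\Gamma(v))\leq
\delta\left(|Y|^2+|Y|\right)=\delta\|f\|^2.
\]
Thus $\delta=b$, and every vertex of $Y$ is joined to all of $\Gamma(v)$. Hence
$G$ contains $K_{b,n-b}$, and it has no further edges.
\end{proof}

\section{\label{dev}A bound involving $s(G)$}

It remains to prove (\ref{main3}). We shall see that every vertex of degree less
than $d$ causes a fixed loss in the count of Section \ref{upp}.

\begin{theorem}
\label{th3}Let $d$ be an integer with $d=13$ or $d\geq15$. There is $c_d>0$ such
that every $G=G(n,dn/2)$ satisfies
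\[
\alpha(G)\leq r(d)-c_d\frac{s(G)}{n}+o(1),
\]
where the error term depends only on $d$ and $n$.
\end{theorem}

\begin{proof}
Write $r=r(d)$ and $b=\lfloor d/2\rfloor$, and recall that $r>b$. We use the
payments of Section \ref{upp} with $b<\lambda\leq r$ and $c=\varphi(\lambda)$.
Then
\begin{equation}
1\leq c\leq\frac d2,\qquad1+\lambda>b+1\geq\frac{d+1}2\geq c+\frac12,\label{gap}
\end{equation}
and in particular (\ref{c}) holds.

\medskip\noindent\textbf{Claim.} \emph{There is $0<\eta<1$, depending only on
$d$, such that $r-2\eta>b$ and the following holds for
$r-2\eta\leq\lambda\leq r$. If an edge or a stub pays at least $c/(d-1)$ to a
vertex $u$ with $x_u<1$, then it pays at most $1-\eta$ in total.}\medskip

By (\ref{hx}) and (\ref{gap}), a stub at $u$ pays at most $d/(d+1)$. For an edge
$uv$ with $x_v\geq1$, the same inequalities and Lemma \ref{edge}(ii) give
\[
\frac{d+1}{d}\,h(x_u,z_{uv})+h(x_v,z_{uv})\leq1,
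\]
so this edge pays at most $1-1/(d(d-1))$.

Suppose that no $\eta$ works for the edges with $x_u,x_v<1$. By compactness,
there are $x,y\in[0,1]$ and $z\geq0$ with $xy=z(z+1)$ such that
\[
\frac{x-z}{1+rx}\geq\frac1{d-1}\qquad\text{and}\qquad
\frac{x-z}{1+rx}+\frac{y-z}{1+ry}\geq\frac2d.
\]
If $z=0$, then $y=0$ and the last sum is at most $1/(1+r)<2/d$. So $z>0$, and
Lemma \ref{edge}(i) shows that the sum equals $2/d$ and that $x=y$. Then its
first term equals $1/d$. This contradiction proves the Claim.

Set $c_d=\eta/(4d)$ and $a=\min\{\alpha(G),r\}$. By Theorem \ref{th1},
$\alpha(G)\leq a+o(1)$, so it suffices to bound $a$. Let $\ell$ be the number of
vertices of degree less than $d$. The deviations $d_G(u)-d$ have zero sum, and
therefore
\begin{equation}
s(G)\leq2d\ell\leq2dn.\label{sl}
\end{equation}
If $a<r-\eta$, the assertion follows at once from (\ref{sl}).

Otherwise fix $0<\varepsilon<\eta$, let $n$ be large, and apply Corollary
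\ref{core} with $C=d/2$. Then $r-2\eta\leq\lambda\leq r$ and
$k\geq b+1\geq c+1/2$. Let $U$ be the set of vertices of $H$ of weight at most
$d-1$.

By Proposition \ref{pay}, a vertex with $x_u\geq1$ receives at least
$b+1\geq c+1/2$. A vertex $u\in U$ with $x_u<1$ receives $c$ from at most $d-1$
edges and stubs, so the Claim applies to one of them. An edge arises in this way
at most twice. Consequently $e(H,w)\geq c\,v(H)+\eta|U|/2$, and
\[
\frac{dn}2\geq e(H,w)+kp\geq(1-\varepsilon)cn+\frac\eta2\left(|U|+p\right).
\]
Since $\varphi'\leq1$ on $[1,\infty)$, we have
$d/2-c=\varphi(r)-\varphi(\lambda)\leq r-a+\varepsilon$. Hence
\[
\frac\eta2\left(|U|+p\right)\leq(r-a+\varepsilon d)\,n.
\]
As $w\leq d_G$, we also have $\ell\leq|U|+n-v(H)\leq|U|+p+\varepsilon n$. Now
(\ref{sl}) yields
\[
c_d\frac{s(G)}n\leq\frac{\eta\ell}{2n}\leq r-a+\varepsilon(d+1).
\]
Since $\varepsilon$ may be taken arbitrarily small, the proof is complete.
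\end{proof}

Nikiforov's regularization theorem \cite[Theorem 1]{Nik06} states that if $2m/n$
is an integer, then every $G=G(n,m)$ can be made $(2m/n)$-regular by changing at
most $s(G)$ edges. Combining it with Theorem \ref{th3} and Corollary
\ref{value}, we obtain the following stability result.

\begin{corollary}
Let $d$ be an integer with $d=13$ or $d\geq15$. If $G=G(n,dn/2)$ satisfies
$\alpha(G)\geq\alpha(n,dn/2)-o(1)$, then $G$ differs from a $d$-regular graph in
$o(n)$ edges.
\end{corollary}

\end{document}
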